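\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\bi}{\mathbf i}\newcommand{\bk}{\mathbf k}
\newcommand{\sB}{\mathsf B}\newcommand{\sT}{\mathsf T}\newcommand{\se}{\mathsf e}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Fl}{\mathrm{Fl}}
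\newcommand{\id}{\mathrm{id}}\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\h}{ht}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cohomology groups in the motivic character formula]{The individual cohomology groups in the motivic Weyl character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea and Su expressed the Euler characteristic of a line bundle on $G/B$, twisted by the motivic Chern or Segre class of a Schubert cell, through Demazure--Lusztig operators and Iwahori--Whittaker functions. The two classes are represented by logarithmic forms and logarithmic polyvector fields on a Bott--Samelson variety. We determine the individual cohomology groups of these sheaves, for every line bundle and over the integers, in terms of semi-infinite orbits in an affine Grassmannian. For antidominant weights, the forms give the Hodge numbers of the intersections of Iwahori orbits with semi-infinite orbits of the dual group. The polyvector fields give, in each degree and each Frobenius weight, the cohomology of the exponential sums which define the Iwahori--Whittaker functions, at all their arguments.
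\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a split semisimple simply connected group over $\Z$, with maximal torus and Borel subgroup $T\subset B$, Weyl group $W$ and flag variety $X=G/B$. The Weyl character formula gives the Euler characteristic of the line bundle $\cL_\lambda=G\times^B\Z_\lambda$. In characteristic zero, Bott's theorem refines it by describing each cohomology group. Mihalcea and Su \cite[Theorem 1.1]{MS} proved a motivic version of the first result: for every $w\in W$ and every weight $\lambda$,
\begin{equation}\label{E:MS}
\begin{split}
\chi\bigl(X,\cL_\lambda\otimes MC_y(X(w)^\circ)\bigr)&=\widetilde{T_w^\vee}(e^\lambda),\\
\chi\bigl(X,\cL_\lambda\otimes MC'_y(X(w)^\circ)\bigr)&=\widetilde{T_w}(e^\lambda).
\end{split}
\end{equation}
Here $MC_y$ and $MC'_y$ are the motivic Chern class of the Schubert cell $X(w)^\circ$ and its Segre analogue, and $\widetilde{T^\vee_w},\widetilde{T_w}$ are Demazure--Lusztig operators. For antidominant $\lambda$ the second expression specializes to an Iwahori--Whittaker function of the Langlands dual group $\hat G$, by \cite{BBL}. As noted in \cite[Remark 5.2]{MS}, the proof leaves the individual cohomology groups undetermined. The purpose of this paper is to determine them. (A reductive group may be replaced by the simply connected cover of its derived group without changing $X$ or these groups.)

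Let $\pi:Z\to X(w)$ be a Bott--Samelson resolution, with boundary $D$. The classes in \eqref{E:MS} are $\sum_py^p\pi_*[\Omega_w^p]$ and $\sum_py^p\pi_*[\Theta_w^p]$, where
\[\Omega^p_w=\Omega_Z^p(\log D)(-D),\qquad \Theta^p_w=\bigl(\textstyle\bigwedge^pT_Z(-\log D)\bigr)(-D);\]
see Lemma \ref{L:MC}. We describe the $T$-weight spaces $H^q(Z,-\otimes\cL_\lambda)_\mu$ of both sheaves. Throughout, $\mu$ is congruent to $\lambda$ modulo the root lattice, as the other weight spaces vanish. We write $\rho$ and $\rho^\vee$ for the half sums of the positive roots and coroots, and $\h\mu=\langle\mu,\rho^\vee\rangle$.

The pair $(w,\lambda)$ defines an element $\sigma_w\theta_\lambda$ of the extended affine braid group. Up to an element of length zero, it can be written as a word $\bk$ in the affine simple generators and their inverses. The word gives a Bott--Samelson variety over an affine Grassmannian. Its strata meet the preimage of the semi-infinite orbit indexed by $\mu$ in varieties paved by affine spaces. Their Chow groups form finite complexes $C_r(\bk,\mu)$ of free abelian groups, defined in \S\ref{S:Gr}. Our main result is the following (cf.~Theorem \ref{T:general}).

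\begin{thm}\label{T:main}
Let $w\in W$, let $\lambda$ be any weight, and let $\Bbbk$ be any commutative ring.

(a) Let $\bk$ be a word of length $n$ for $\sigma_w\theta_\lambda$, and put $d=\frac12(n+\ell(w))-\h\mu$. Then for all $p,q$,
\[H^q(Z_\Bbbk,\Omega^p_w\otimes\cL_\lambda)_\mu\simeq H^{q-p}\bigl(C_{d-p}(\bk,\mu)\otimes\Bbbk\bigr).\]

(b) The group $H^q(Z_\Bbbk,\Theta^p_w\otimes\cL_\lambda)_\mu$ is given by the same formula, with $(p,\lambda,\mu)$ replaced by $(\ell(w)-p,\lambda-\rho,\mu-\rho)$.
\end{thm}

The affine Grassmannian in this theorem belongs to the Kac--Moody group dual to the loop group of $\hat G$. Let $c_G\in\{1,2,3,6\}$ be the least common multiple of the lacing numbers of the simple factors of $G$. If $c_G$ is invertible in $\Bbbk$, one may use the affine Grassmannian of $\hat G$ itself.

For antidominant weights the answer involves a single variety. Let $\F$ be a field, $F=\F((\varpi))$ and $O=\F[[\varpi]]$. Let $\hat N,\hat N^-$ be the unipotent radicals of opposite Borel subgroups $\hat B,\hat B^-$ of $\hat G$, and let $I\subset\hat G(O)$ be the preimage of $\hat B$. We denote by $\gr^W$ the graded pieces of the weight filtration.

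\begin{thm}\label{T:anti}
Let $\lambda$ be antidominant, and let $w$ have minimal length in its coset modulo the stabilizer of $\lambda$. Take $\F=\C$, put $d=-\h(\lambda+\mu)$, and let
\[Y=I\varpi^{-w\lambda}\cap\hat N(F)\varpi^{-\mu}\subset\hat G(F)/\hat G(O).\]

(a) $H^q(Z_\Q,\Omega^p_w\otimes\cL_\lambda)_\mu$ is dual to $\gr^W_{2d-2p}H_c^{2d-p-q}(Y,\Q)$.

(b) For every $\Bbbk$, the group $H^q(Z_\Bbbk,\Omega^p_w\otimes\cL_\lambda)_\mu$ vanishes if $q>p$. If $q=p$ and $c_G$ is invertible in $\Bbbk$, it is the Chow group $A_{d-p}(Y)\otimes\Bbbk$.

(c) If $l>\ell(w)+1$ is a prime not dividing $c_G$, then
\[\dim H_c^{2d-k}(Y,\F_l)=\sum_{p+q=k}\dim H^q(Z_{\F_l},\Omega^p_w\otimes\cL_\lambda)_\mu .\]
\end{thm}

The other elements $w$ reduce to this case; see Remark \ref{R:ex}. For $p=q=0$ the theorem describes weight spaces by Mirkovi\'c--Vilonen cycles \cite{MV}. Taking Euler characteristics gives a point count for the coefficients of $\widetilde{T_w^\vee}(e^\lambda)$, of the kind found by Ion \cite{Ion}. The vanishing in (b) is an analogue for Schubert cells of a theorem of Broer \cite{Bro}.

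We turn to the Whittaker functions. Let $\F$ be finite, with a nontrivial additive character $\psi$. Let $\phi:\hat N(F)\to\mathbb G_a$ be the sum of the coefficients of $\varpi^{-1}$ in the simple root coordinates. The Iwahori--Whittaker function indexed by $w$ is determined by its values at the elements $\varpi^{-\lambda}u$ with $u\in W$. Such a value is zero unless, for every simple root $\alpha$,
\begin{equation}\label{E:rel}
\langle\lambda,\alpha^\vee\rangle\le0\ \text{ if }u^{-1}\alpha>0,\qquad
\langle\lambda,\alpha^\vee\rangle\le1\ \text{ if }u^{-1}\alpha<0 .
\end{equation}
Under this condition $\phi$ descends to the orbit $\hat N(F)\varpi^{-\lambda}uI/I$ and defines an Artin--Schreier sheaf $\cL_\psi$ on it. Up to a power of $|\F|$, the coefficient of $e^\mu$ in the Whittaker integral is the corresponding exponential sum over the variety
\[V=\hat N(F)\varpi^{-\lambda}uI/I\ \cap\ \hat N^-(F)\varpi^{-\mu}wI/I .\]

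\begin{thm}\label{T:whit}
Assume \eqref{E:rel} and put $h=\h(\mu-\lambda)+\ell(u)$. Let $Z$ be the Bott--Samelson variety of a reduced word for $w$ followed by a reduced word for $u^{-1}$. Let $D$ be its boundary, and let $D^+$ be the sum of the first $\ell(w)$ components. Then
\[\dim\gr^W_{2h-2p}H_c^{2h-p-q}(V,\cL_\psi)=
\dim H^q\bigl(Z_\Q,\bigl(\textstyle\bigwedge^pT_Z(-\log D)\bigr)(-D^+)\otimes\cL_\lambda\bigr)_\mu .\]
\end{thm}

For $u=1$ the sheaf on the right is $\Theta^p_w\otimes\cL_\lambda$, and the trace formula gives back the Whittaker formula \cite[Corollary 5.6]{MS}. For general $u$ the values of the functions were computed in \cite{BBBG}. Theorem \ref{T:whit} is an Iwahori counterpart of the geometric Casselman--Shalika formula \cite{FGV,NP}, in which several degrees and weights occur.

The proofs start by lifting $\widetilde{T^\vee_w}$ to a functor on $B$-equivariant coherent sheaves on $\fb=\operatorname{Lie}B$. The cohomology of logarithmic forms is the derived fibre at $0\in\fb$ of its value on a line bundle. The affine braid group provides a resolution of this value by vector bundles. We compute their fibres by restricting to $\ft+\se$, with $\se$ a principal nilpotent element, where they become equivariant Chow rings of affine Bott--Samelson varieties. Theorem \ref{T:whit} also uses the Koszul duality of Bezrukavnikov and Yun \cite{BY}.

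Several ideas come from earlier work. The functors are variants of those of Bezrukavnikov and Riche \cite{BR}, who work with $\fg^*$ and exclude some primes. We need $\fg$ and all primes, so we prove the relations, adapting arguments from \cite{BR,Bez}. Passing to Soergel bimodules by restriction to a Kostant slice is the method of Dodd \cite{Dodd} and Mautner--Riche \cite{MR}; see also Brion--Carrell \cite{BC}. The closest earlier results are the equivalences of categories in \cite{ABG,AB}, and the versions of the first in good characteristic \cite{AR,MR}. We do not use them, although we expect that, combined with Proposition \ref{P:koszul}, they would give another route to our statements in characteristic zero.

Two limitations should be stated. Theorem \ref{T:main} holds at all primes, but we do not know whether the comparison with singular cohomology in Theorem \ref{T:anti}(c) extends to smaller $l$. Theorem \ref{T:whit} is proved only with $\overline\Q_l$-coefficients and for $F$ of positive characteristic.

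\section{Preliminaries}
Let $\Lambda$ be the weight lattice and $\Lambda_0$ the root lattice. The roots of $B$ are positive, and $U$ is the unipotent radical of $B$. The simple roots are $\alpha_i$, $i\in\Sigma$, with minimal parabolic subgroups $P_i$.

\subsection{Logarithmic forms on Bott--Samelson varieties}
A \emph{signed word} $\bi$ in $\Sigma$ is a sequence $(i_1,\dots,i_m)$, not necessarily reduced, together with signs $\epsilon_1,\dots,\epsilon_m$. Reversing all signs gives $-\bi$. Let
\[Z=P_{i_1}\times^B\dots\times^BP_{i_m}/B,\]
and let $\pi:Z\to X$ be the product map. We write $\cL_\lambda$ also for $\pi^*\cL_\lambda$. Let $D_k$ be the divisor where the $k$-th factor lies in $B$. Put $D^\pm=\sum_{\epsilon_k=\pm1}D_k$ and $D=D^++D^-$, and define
\[\Omega^p_\bi=\Omega^p_Z(\log D)(-D^+),\qquad\Theta^p_\bi=\bigl(\textstyle\bigwedge^pT_Z(-\log D)\bigr)(-D^+).\]
A subscript $w\in W$ stands for a reduced word with positive signs. We have $\omega_Z(D)\simeq\cL_\rho\otimes\Z_{-\rho}$ by \cite[Proposition 2.2.2]{BK}; the character is read off at the point $\bigcap_k D_k$. Therefore
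\begin{equation}\label{E:dual}
\Theta^p_\bi\simeq\Omega^{m-p}_\bi\otimes\cL_{-\rho}\otimes\Z_\rho,\qquad
(\Omega^p_\bi)^\vee\otimes\omega_Z\simeq\Omega^{m-p}_{-\bi}.
\end{equation}

\begin{lemma}\label{L:MC}
Over $\C$, we have
\[MC_y(X(w)^\circ)=\sum_py^p\pi_*[\Omega^p_w],\qquad MC'_y(X(w)^\circ)=\sum_py^p\pi_*[\Theta^p_w].\]
\end{lemma}
\begin{proof}
The sequence $0\to\Omega^p_w\to\Omega^p_Z\to\bigoplus_k\Omega^p_{D_k}\to\bigoplus_{k<k'}\Omega^p_{D_k\cap D_{k'}}\to\cdots$ is exact, and $Z\setminus D\simeq X(w)^\circ$. The first formula follows by inclusion-exclusion. The explicit operators in \cite[Corollary 2.6]{MS} satisfy $\widetilde{T_i}=y\,e^\rho\circ\widetilde{T_i^\vee}|_{y\mapsto y^{-1}}\circ e^{-\rho}$. By \eqref{E:MS} and \eqref{E:dual}, the two sides of the second formula thus have the same pairing with every $\cL_\lambda$. These line bundles generate $K_T(X)$ over $K_T(pt)$, and the pairing is nondegenerate.
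\end{proof}

\subsection{The affine braid group}
The group $\hat W=\Lambda\rtimes W$ acts on $\Lambda_{\mathbb R}$. We write $t_\lambda$ for a translation and $\bar x$ for the linear part of $x$. Let $\fa$ be the alcove defined by $0<\langle v,\alpha^\vee\rangle<1$ for all $\alpha>0$. The reflections in its walls are $s_j$, $j\in\hat\Sigma\supset\Sigma$. For $j\notin\Sigma$ the wall is $\langle v,\vartheta^\vee\rangle=1$, where $\vartheta^\vee$ is the highest coroot of a simple factor, and we put $\alpha_j=-\vartheta$.

The braid group $\BB$ is generated by elements $\sigma_x$, $x\in\hat W$, with $\sigma_x\sigma_{x'}=\sigma_{xx'}$ whenever lengths add. Put $\sigma_j=\sigma_{s_j}$. There is a homomorphism $\lambda\mapsto\theta_\lambda$ from $\Lambda$ to $\BB$ with $\theta_\lambda=\sigma_{t_\lambda}$ for dominant $\lambda$. The group $\BB$ is presented by the $\sigma_i$ ($i\in\Sigma$) and the $\theta_\lambda$, subject to the finite braid relations, $\theta_\lambda\theta_\nu=\theta_{\lambda+\nu}$, and
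\begin{equation}\label{E:bern}
\sigma_i\theta_\lambda=\theta_\lambda\sigma_i\ \text{ if }\langle\lambda,\alpha_i^\vee\rangle=0,\qquad
\sigma_i\theta_{s_i\lambda}\sigma_i=\theta_\lambda\ \text{ if }\langle\lambda,\alpha_i^\vee\rangle=1;
\end{equation}
see \cite[\S1.1]{BR}. The homomorphism $\deg:\BB\to\Z$, $\sigma_x\mapsto\ell(x)$, sends $\theta_\lambda$ to $2\h\lambda$. A signed word $\bk=(j_1,\dots,j_n)$ in $\hat\Sigma$ defines $\sigma_\bk=\sigma_{j_1}^{\epsilon_1}\cdots\sigma_{j_n}^{\epsilon_n}$. Every braid has the form $\sigma_\bk\sigma_\tau$ with $\ell(\tau)=0$, and we then call $\bk$ a word for it.

The next lemma is standard; part (b) is the basis of alcove walks \cite{Ram}.

\begin{lemma}\label{L:braid}
(a) For $j\in\hat\Sigma$ there are $i\in\Sigma$ and $x\in\hat W$ with $\sigma_j=\sigma_x^{-1}\sigma_i\sigma_x$.

(b) For $x=t_\nu w$ put $J_x=\theta_\nu\sigma_{w^{-1}}^{-1}$. Then $J_{x\tau}=J_x\sigma_\tau$ if $\ell(\tau)=0$, and $J_{xs_j}=J_x\sigma_j^{\pm1}$. The exponent is $+1$ exactly when $xs_j\fa$ lies on the positive side of the wall separating it from $x\fa$.
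\end{lemma}
\begin{proof}
(a) Every root is $W$-conjugate to a simple root, and $\Lambda$ contains the fundamental weights. So some $x$ moves the wall of $s_j$ to that of some $s_i$, and $xs_j=s_ix$. Replacing $x$ by $xs_j$ if necessary, we may assume that lengths add.

(b) Set $J'_x=\theta_{-\eta}\sigma_{t_\eta x}$ for $\eta$ so dominant that $t_\eta x\fa$ lies in the dominant chamber. This is independent of $\eta$, because lengths add under a further dominant translation. The two rules hold for $J'$ by the definition of $\BB$, and $J'_{t_\nu}=\theta_\nu$. Following a reduced word for $w$ gives $J'=J$.
\end{proof}

\subsection{Affine Grassmannians}\label{S:Gr}
Here the ground field $\F$ is $\C$ or finite, and Chow groups and cohomology are taken over $\overline\F$. Let $\cG$ be the simply connected Kac--Moody group with Cartan integers $\langle\alpha_j,\alpha_{j'}^\vee\rangle$, $j,j'\in\hat\Sigma$. Its Cartan matrix is the transpose of that of the loop group of $\hat G$. The coroots indexed by $\Sigma$ identify $T$ with a subtorus of $\cG$, on which the simple roots restrict to the $\alpha_j$.

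For $\tau$ of length zero, let $\mathcal P_\tau\subset\cG$ be the standard parabolic subgroup attached to those $s_j$ which fix $\omega=\tau(0)$. Put $\Gr=\bigsqcup_\tau\cG/\mathcal P_\tau$. Its $T$-fixed points are indexed by $\Lambda$: we write $[x(\omega)]$ for $x\mathcal P_\tau$. The \emph{semi-infinite orbit} $S_\nu$ is the set of points which tend to $[\nu]$ under $2\rho^\vee(z)$ as $z\to0$.

The level one weight of $\cG$ extending $\omega$ is dominant, and it defines an ample line bundle on $\cG/\mathcal P_\tau$ whose dual has $T$-weight $\nu$ at $[\nu]$. In a corresponding projective embedding of a Schubert variety, the limit of a vector is its component of lowest height. Therefore:
\begin{equation}\label{E:closed}
\bigcup_{\h\nu\ge h}S_\nu\text{ is closed, and $S_\mu$ is open and closed in }\bigcup_{\h\nu=\h\mu}S_\nu .
\end{equation}

Fix $\tau$ and a signed word $\bk=(j_1,\dots,j_n)$ in $\hat\Sigma$. Let $\hat\pi:\hat Z\to\cG/\mathcal P_\tau$ be its Bott--Samelson variety, with boundary divisors $\hat D_k$. For $K\subset\{1,\dots,n\}$, let $K^\pm$ be the positions in $K$ with sign $\pm$, and put
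\[\hat Z_K=\bigcap_{k\in K}\hat D_k,\qquad Y_K=\hat Z_K\cap\hat\pi^{-1}(S_\mu).\]
The complex $C_r(\bk,\mu)$ has in degree $s$ the group
\[\bigoplus_{|K^+|-|K^-|=s}A_{r-|K^+|}(Y_K).\]
It is the total complex of a commutative cube with two kinds of edges. Adding a positive position $k$ to $K$ acts by intersection with the Cartier divisor $\hat D_k$. Removing a negative position acts by push-forward.

\section{Demazure--Lusztig functors}
In this section we lift the Demazure--Lusztig operators to functors and relate them to logarithmic forms. All schemes are over $\Z$.

\subsection{Definition and the Koszul formula}
Let $\cD$ be the bounded derived category of $\frac12\Z$-graded $B$-equivariant coherent sheaves on $\fb$, with linear functions in degree $1$. The functor $\langle a\rangle$ raises degrees by $a$. Put $\theta_\lambda=-\otimes\Z_\lambda$ and $\cO(\lambda)=\theta_\lambda\cO$. For $\cF\in\cD$, let $\Phi_\mu(\cF)_a$ be the part of weight $\mu$ and degree $a$ of the derived fibre of $\cF$ at $0$. It is a complex of abelian groups.

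Fix $i\in\Sigma$, and let $\PP=P_i/B$ with base point $o$. The action of $\fb$ defines a vector field on $\fb\times\PP$, whose zero scheme is the Cartier divisor
\[\Gamma=\{(\xi,gB):\Ad(g^{-1})\xi\in\fb\}=\Gamma_0+\Gamma',\qquad\Gamma_0=\fb\times o .\]
Thus $\cO_{\Gamma'}$ is resolved by $\Omega_\PP(o)\langle1\rangle\to\cO$, and there are exact sequences
\[0\to\cO_{\Gamma'}(-o)\to\cO_\Gamma\to\cO_{\Gamma_0}\to0,\qquad
0\to\cO_{\Gamma_0}\langle1\rangle\to\cO_\Gamma\to\cO_{\Gamma'}\to0 .\]
Let $a_1,a_2:[\Gamma/B]\to[\fb/B]$ be given by $\xi$ and $\Ad(g^{-1})\xi$. We define $\Delta_i,\Xi_i,\nabla_i$ as the functors $Ra_{1*}(\mathcal M\otimes^LLa_2^*(-))$ for $\mathcal M=\cO_{\Gamma'}(-o),\ \cO_\Gamma,\ \cO_{\Gamma'}$ respectively. They fit into triangles
\begin{equation}\label{E:tri}
\Delta_i\to\Xi_i\xrightarrow{\res}\id,\qquad\id\langle1\rangle\xrightarrow{\iota}\Xi_i\to\nabla_i .
\end{equation}
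For a signed word $\bi$, let $\sT_\bi$ be the product, in the order of the word, of the functors $\Delta_{i_k}$ for positive letters and $\nabla_{i_k}$ for negative letters.

\begin{prop}\label{P:koszul}
For every signed word $\bi$ in $\Sigma$ and every weight $\lambda$,
\[\Phi_\mu(\sT_\bi\cO(\lambda))_p\simeq R\Gamma(Z,\Omega^p_\bi\otimes\cL_\lambda)_\mu[p].\]
\end{prop}
\begin{proof}
The action of $\fb$ gives a logarithmic vector field on $\fb\times Z$. Let $\cK_\bi$ be the complex with $\Omega^p_\bi\langle p\rangle$ in cohomological degree $-p$, whose differential is contraction with this field. The differential vanishes over $0\in\fb$. So it suffices to show that $\sT_\bi\cO(\lambda)$ is the direct image of $\cK_\bi\otimes\cL_\lambda$ on $\fb$.

We use induction on the length. Write $\bi=(i,\bi')$ and $Z=P_i\times^BZ'$, with projection $f:Z\to\PP$. On the line subbundle $f^*\Omega_\PP(o)$ of $\Omega^1_Z(\log D)$, contraction cuts out the divisor $f^{-1}\Gamma'$. Hence $\cK_\bi$ is quasi-isomorphic to the Koszul complex of relative logarithmic forms on $f^{-1}\Gamma'$, twisted by $-D^+$. Over $(\xi,gB)\in\Gamma'$ the vector field is vertical, and it equals the field of $\Ad(g^{-1})\xi$ on $Z'$. So this complex is the pull-back of $\cK_{\bi'}$ along $a_2$, twisted by $\cO(-o)$ if the first sign is positive. Base change for the flat proper map $\fb\times Z'\to\fb$ completes the induction.
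\end{proof}

In the Grothendieck group, with $\langle1\rangle=-y$, the functor $\Delta_i$ becomes $\widetilde{T_i^\vee}$. The proposition then reduces to the first formula in \eqref{E:MS}.

\subsection{The braid relations}
\begin{lemma}\label{L:rec}
Let $\sT$ be a composition of functors $\Delta_i,\nabla_i,\theta_\lambda,\langle a\rangle$. If $\sT\cO(-n\rho)\simeq\cO(-n\rho)$ for all $n>0$, then $\sT\simeq\id$.
\end{lemma}
\begin{proof}
Put $\tilde\fg=G\times^B\fb$, and identify $\cD$ with the derived category of graded $G$-equivariant sheaves on $\tilde\fg$. Then $\sT$ is an integral transform with kernel supported on $\tilde\fg\times_\fg\tilde\fg$. Equivalently, its kernel $\cK$ is a graded $B$-equivariant complex on $\fb\times\tilde\fg$, supported on $\fb\times_\fg\tilde\fg\subset\fb\times X$.

This support is projective over $\fb$, and $\cL_{-\rho}$ is ample on it. By Serre vanishing and the hypothesis, $\cK$ is a sheaf, flat over $\fb$, with Hilbert polynomial $1$. Hence it is a line bundle on the image of a section of $\fb\times_\fg\tilde\fg\to\fb$. The section is a $B$-equivariant map $\fb\to X$ invariant under dilation. So it is constant, with value $1.B$. Thus $\sT$ is the tensor product with a line bundle, which is trivial by hypothesis.
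\end{proof}

\begin{prop}\label{P:action}
The assignments $\sigma_i\mapsto\Delta_i\langle-\frac12\rangle$, $\sigma_i^{-1}\mapsto\nabla_i\langle-\frac12\rangle$ and $\theta_\lambda\mapsto\theta_\lambda$ define a homomorphism from $\BB$ to the group of isomorphism classes of autoequivalences of $\cD$.
\end{prop}
\begin{proof}
If $\langle\lambda,\alpha_i^\vee\rangle=0$ then $\cL_\lambda|_\PP\simeq\cO\otimes\Z_\lambda$, so $\Delta_i$ commutes with $\theta_\lambda$. If $\langle\lambda,\alpha_i^\vee\rangle=1$ then $\cL_{s_i\lambda}|_\PP(-o)\simeq\cO\otimes\Z_\lambda$, so
\begin{equation}\label{E:twist}\Delta_i\theta_{s_i\lambda}\simeq\theta_\lambda\nabla_i .\end{equation}

Next take the word $\bi=(i,i)$ with signs $(+,-)$. Then $Z=\PP\times\PP$, the map $\pi$ is the second projection, $D_1=o\times\PP$, and $D_2$ is the diagonal. The line bundles $\Omega^0_\bi$ and $\Omega^2_\bi$ have degree $-1$ on the fibres of $\pi$, so their direct images vanish. The sequence
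\[0\to pr_1^*\Omega_\PP\to\Omega^1_\bi\to\pi^*\Omega_\PP(D_2-D_1)\to0\]
represents $R\pi_*\Omega^1_\bi$ by a complex $\cO(-1)\to\cO$ in degrees $0,1$. Away from $o$, the divisors $D_1,D_2$ are disjoint sections of $\pi$. There $\Omega^1_\bi$ is an extension of two line bundles of fibre degree $-1$, and the complex is exact. Hence $R\pi_*\Omega^1_\bi\simeq\cO_o[-1]$.

By Proposition \ref{P:koszul} and the graded Nakayama lemma, $\Delta_i\nabla_i\cO(\lambda)\simeq\cO(\lambda)\langle1\rangle$ for all $\lambda$. Lemma \ref{L:rec} gives $\Delta_i\nabla_i\simeq\id\langle1\rangle$. Together with \eqref{E:twist}, this shows that both functors are invertible and that \eqref{E:bern} holds.

It remains to prove the finite braid relations. Fix $\lambda=-n\rho$ with $n>0$, and a $W$-invariant Euclidean norm on $\Lambda_{\mathbb R}$. Let $\cD'$ be the triangulated subcategory generated by the $\cO(\nu)\langle a\rangle$ with $|\nu|<|\lambda|$. By the resolution of $\cO_{\Gamma'}$, the objects $\Delta_i\cO(\nu)$ and $\nabla_i\cO(\nu)$ are built from line bundles with weights on the segment $[\nu,s_i\nu]$. So $\Delta_i\cD'=\cD'$.

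We have $\Ext^*(\cO(\nu)\langle a\rangle,\cO(\lambda))=H^*(U,\Sym^a\fb^*\otimes\Z_{\lambda-\nu})^T$. All weights of $\fb^*$ and of $\Z[U]$ are $\le0$. By the Hochschild complex, this group vanishes unless $\nu\le\lambda$, and in that case $|\nu|\ge|\lambda|$. Thus $\cO(\lambda)$ is right orthogonal to $\cD'$, and so is every $\sT_\bi\cO(\lambda)$.

If $\nu\in W\lambda$ and $\langle\nu,\alpha_i^\vee\rangle<0$, then $\Delta_i\cO(\nu)$ is the complex
\[H^0(\PP,\Omega_\PP\otimes\cL_\nu)\otimes\cO\langle1\rangle\to H^0(\PP,\cL_\nu(-o))\otimes\cO .\]
The weight $s_i\nu$ spans a $B$-stable line in the second space of sections. All other weights of the two spaces lie strictly between $\nu$ and $s_i\nu$. This gives a map $\cO(s_i\nu)\to\Delta_i\cO(\nu)$ with cone in $\cD'$. By induction, a positive reduced word $\bi$ for $w$ gives a map $\cO(w\lambda)\to\sT_\bi\cO(\lambda)$ with cone in $\cD'$. An object right orthogonal to $\cD'$ which receives such a map is unique up to isomorphism. So if $\bi'$ is another reduced word for $w$, Lemma \ref{L:rec} applies to $\sT_{\bi'}^{-1}\sT_\bi$.
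\end{proof}

In particular, the groups in Theorem \ref{T:main} do not depend on the reduced word.

\subsection{Affine reflections}
For $j\in\hat\Sigma\setminus\Sigma$, choose $i,x$ as in Lemma \ref{L:braid}(a) and a functor representing $\sigma_x$. Define $\Delta_j,\Xi_j,\nabla_j$ and the triangles \eqref{E:tri} by conjugating those for $i$. Then $\sT_\bk$ is defined for any signed word $\bk$ of length $n$ in $\hat\Sigma$, and $\sigma_\bk$ acts by $\sT_\bk\langle-\frac n2\rangle$.

Since $\nabla_i\cO\simeq\cO$, we have $J_{t_\nu w}\cO\simeq\cO(\nu)\langle-\frac12\ell(w)\rangle$. If $\tau=t_\omega w$ has length zero, then $J_\tau=\sigma_\tau$ has degree $0$, so $\ell(w)=2\h\omega$. Therefore
\begin{equation}\label{E:tau}\sigma_\tau\cO\simeq\cO(\omega)\langle-\h\omega\rangle .\end{equation}

\begin{lemma}\label{L:bundle}
For all $j_1,\dots,j_n\in\hat\Sigma$, the object $\Xi_{j_1}\cdots\Xi_{j_n}\sigma_\tau\cO$ is an iterated extension of line bundles $\cO(\nu)\langle a\rangle$ with $\nu\in\omega+\Lambda_0$. In particular it is a vector bundle.
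\end{lemma}
\begin{proof}
We prove this for $J_x\Xi_{j_1}\cdots\Xi_{j_n}\sigma_\tau\cO$ and all $x\in\Lambda_0\rtimes W$, by induction on $n$. For $n=0$ the object is $J_{x\tau}\cO$. By Lemma \ref{L:braid}(b), one of the two triangles \eqref{E:tri} presents $J_x\Xi_j$ as an extension of grading shifts of $J_x$ and $J_{xs_j}$. This gives the inductive step.
\end{proof}

\section{The Kostant slice and equivariant localization}
In this section we identify the fibres of these vector bundles with Chow groups. Let $R=\Z[\ft]=\Sym\Lambda$, with fraction field $Q$. For $j\in\hat\Sigma$ consider the graded $R$-bimodule
\[\sB_j=\{(f,g)\in R\times R:f\equiv g\bmod\alpha_j\}.\]
An element $r\in R$ acts on the left by $(r,r)$ and on the right by $(r,\bar s_jr)$. The bimodule is free of rank two on each side. Define $\res:\sB_j\to R$ by $(f,g)\mapsto f$, and $\iota:R\langle1\rangle\to\sB_j$ by $1\mapsto(\alpha_j,0)$.

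Call a graded $R$-module $M$ \emph{weighted} if it comes with a decomposition $Q\otimes_RM=\bigoplus_{\nu\in\Lambda}M_\nu$. Then $\sB_j\otimes_RM$ is weighted: over $Q$ it is the sum of two copies of $M$, and we keep the weights of the first and apply the affine reflection $s_j$ to those of the second. Put
\[M_{\ge h}=M\cap\bigoplus_{\h\nu\ge h}M_\nu,\qquad\gr_\mu M=\operatorname{image}\bigl(M_{\ge\h\mu}\to M_\mu\bigr)\]
for torsion-free $M$, where the map is the projection.

Let $\se=\sum_{i\in\Sigma}\se_i$ be the sum of the Chevalley generators. Let $\kappa(\cF)$ be the derived restriction of $\cF\in\cD$ to $\ft+\se\simeq\ft$. A section of degree $a$ and weight $\nu$ is given \emph{total degree} $a+\h\nu$. The ideal of $\ft+\se$ is homogeneous for this grading, so $\kappa(\cF)$ is a complex of graded $R$-modules. The centralizer of the generic point of $\ft+\se$ is a maximal torus of $B_Q$, which we identify with $T=B/U$. Its action makes the cohomology modules of $\kappa(\cF)$ weighted.

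\begin{lemma}\label{L:kappa}
For $j\in\hat\Sigma$ there is an isomorphism of functors $\kappa\,\Xi_j\simeq\sB_j\otimes_R\kappa$. It is compatible with weights, with $\res$, and with $\iota$ up to sign.
\end{lemma}
\begin{proof}
First let $j=i\in\Sigma$, and let $\mathsf f_i$ be the opposite Chevalley generator. The vector field of $t+\se$ does not vanish at $s_iB$, in any characteristic. On the complementary chart $g=\exp(-c\,\mathsf f_i)$ we have
\[\Ad(g^{-1})(t+\se)=(t-c\,\alpha_i^\vee)+\se+c\,(\alpha_i(t)-c)\,\mathsf f_i .\]
So $\Gamma$ restricts to the Cartier divisor with coordinate ring $R[c]/(c(\alpha_i-c))$, and this restriction is Tor-independent. On it, $a_2$ lifts to the map $(t,c)\mapsto(t-c\,\alpha_i^\vee)+\se$. Evaluation at $c=0$ and $c=\alpha_i$ identifies the ring with the bimodule $\sB_i$. Base change now gives the isomorphism. The components $\Gamma_0$ and $\Gamma'$ have equations $c$ and $\alpha_i-c$, which gives the claims on $\res$ and $\iota$. At the generic point of $c=\alpha_i$, the element $g$ lies in $Bs_iB$ and conjugates one centralizer to the other. So it changes weights by $s_i$.

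The same computation shows that $\kappa\Delta_i$ and $\kappa\nabla_i$ are grading shifts of $\kappa$, with the $R$-action and the weights twisted by $s_i$. The functor $\kappa\theta_\lambda$ is a grading shift of $\kappa$, with weights translated by $\lambda$. Hence $\kappa\sigma_x\simeq P\kappa$, where $P$ shifts the grading, twists the $R$-action by $\bar x$ and moves weights by $x$. For $\Xi_j=\sigma_x^{-1}\Xi_i\sigma_x$ we obtain
\[\kappa\,\Xi_j\simeq P^{-1}(\sB_i\otimes_RP\kappa)\simeq\sB_j\otimes_R\kappa,\]
since $\bar x^{-1}\alpha_i=\pm\alpha_j$ and $x^{-1}s_ix=s_j$. The maps $\res$ and $\iota$ are conjugated along with the functors.
\end{proof}

\begin{lemma}\label{L:fibre}
Let $\cE\in\cD$ be a vector bundle whose weights lie in one coset of $\Lambda_0$. Then $\Phi_\mu(\cE)_a$ is naturally isomorphic to the part of degree $a+\h\mu$ of $\Z\otimes_R\gr_\mu\kappa(\cE)$.
\end{lemma}
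\begin{proof}
Let $N$ be the module of sections of $\cE$ over the space of elements $t+z\se$. It is a free $R[z]$-module, graded also by the height of weights, and $z$ has height $-1$. We have $N/zN=\cE|_\ft$ and $N/(z-1)N=\kappa(\cE)$. A homogeneous basis shows that the part $N_h$ of height $h$ maps isomorphically onto a direct summand of $\kappa(\cE)$.

For generic $t$ there is a unique $u(z)\in U(Q[z])$ with $\Ad(u(z))t=t+z\se$. It gives an isomorphism $Q\otimes_RN\simeq Q[z]\otimes_R\cE|_\ft$. By uniqueness, this isomorphism preserves heights and is the identity modulo $z$. At $z=1$ it gives the weight decomposition of $Q\otimes_R\kappa(\cE)$.

Hence the image of $N_h$ spans the weights of height $\ge h$. Being a direct summand, it equals $\kappa(\cE)_{\ge h}$. Reduction modulo $z$ maps $N_h$ onto $\bigoplus_{\h\mu=h}(\cE|_\ft)_\mu$, and it corresponds to the projection onto the weights of height $h$. Therefore $\gr_\mu\kappa(\cE)\simeq(\cE|_\ft)_\mu$. Now restrict to $0\in\ft$.
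\end{proof}

Return to the notation of \S\ref{S:Gr}. Let $\sB_K$ be the weighted module obtained by tensoring, in order, the $\sB_{j_k}$ with $k\notin K$ and the module $R$ of weight $\omega$.

\begin{lemma}\label{L:chow}
The part of degree $a$ of $\Z\otimes_R\gr_\mu\sB_K$ is the free abelian group $A_{n-|K|-a}(Y_K)$. The maps $\res$ and $\pm\iota$ in position $k$ correspond to intersection with $\hat D_k$ and to push-forward.
\end{lemma}
\begin{proof}
Each $\hat Z_K$ is again a Bott--Samelson variety, so we describe the identification for $K=\emptyset$. The $T$-fixed points of $\hat Z$ are indexed by $\gamma\in\{0,1\}^n$, and $\hat\pi(\gamma)=[s_{j_1}^{\gamma_1}\cdots s_{j_n}^{\gamma_n}\omega]$. The equivariant Chow ring $A_T^*(\hat Z)$ embeds in the ring of $R$-valued functions of $\gamma$. It has as a basis the square-free monomials in the classes $[\hat D_k]$. The value of $[\hat D_k]$ at $\gamma$ is $-\bar s_{j_1}^{\gamma_1}\cdots\bar s_{j_{k-1}}^{\gamma_{k-1}}\alpha_{j_k}$ if $\gamma_k=0$, and is zero otherwise. Since $(1,1)$ and $(\alpha_j,0)$ form a basis of $\sB_j$, this identifies $A^*_T(\hat Z)$ with $\sB_\emptyset$. Restriction to $\hat D_k$ becomes $\res$, and push-forward from it becomes $-\iota$. The weight $\nu$ part consists of the functions supported over $[\nu]$.

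The Bia{\l}ynicki-Birula cells of $2\rho^\vee$ pave $\hat Z$ by affine spaces, and each $\hat\pi^{-1}(S_\nu)$ is a union of cells. For a locally closed union of cells, the closures of the cells form a basis of the ordinary and of the equivariant Chow groups. By \eqref{E:closed}, the preimage $\hat Z_{\ge h}$ of $\bigcup_{\h\nu\ge h}S_\nu$ is closed. So $A_*^T(\hat Z_{\ge h})$ is a direct summand of $\sB_\emptyset$. Over $Q$ it is spanned by the fixed points in $\hat Z_{\ge h}$, hence it equals $(\sB_\emptyset)_{\ge h}$.

For $h=\h\mu$, restriction to the open subset $Y_\emptyset$ maps this module onto the free module $A^T_*(Y_\emptyset)$. Over $Q$ this map is the projection to weight $\mu$. Thus $\gr_\mu\sB_\emptyset=A_*^T(Y_\emptyset)$, and applying $\Z\otimes_R-$ gives $A_*(Y_\emptyset)$. Intersection with a Cartier divisor and push-forward both commute with the closed and open immersions used here.
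\end{proof}

\section{Cohomology formulas}
We now prove the main theorem, in a form which applies to every braid, and deduce the statements on the dual group.

\subsection{The individual cohomology groups}
\begin{thm}\label{T:general}
Let $\beta=\sigma_\bk\sigma_\tau$ with $\bk$ of length $n$. In the derived category of abelian groups,
\[\Phi_\mu(\beta\cO)_a\simeq C_{\frac n2-\h\mu-a}(\bk,\mu).\]
In particular, if $\beta=\sigma_\bi\theta_\lambda$ for a signed word $\bi$ of length $m$ in $\Sigma$, then
\[R\Gamma(Z,\Omega^p_\bi\otimes\cL_\lambda)_\mu[p]\simeq C_{\frac{n+m}2-\h\mu-p}(\bk,\mu).\]
After inverting $c_G$, the same holds with $\Gr$, $[\nu]$ and $S_\nu$ replaced by $\hat G(F)/\hat G(O)$, $\varpi^{-\nu}$ and $\hat N(F)\varpi^{-\nu}$.
\end{thm}
\begin{proof}
Let $\cE_K$ be obtained by applying to $\sigma_\tau\cO$ the ordered product of the $\Xi_{j_k}$ with $k\notin K$. The objects $\cE_K\langle|K^-|\rangle$ form a cube, with edges $\res$ in the positive positions and $\iota$ in the negative positions. Our functors and transformations come from kernels, so the cube is defined in the $\infty$-categorical enhancement of $\cD$. By \eqref{E:tri}, we obtain $\sT_\bk\sigma_\tau\cO$ by taking fibres in the positive directions and cofibres in the negative ones.

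By Lemma \ref{L:bundle}, all vertices are vector bundles. So the cube is an ordinary commutative diagram, and $\sT_\bk\sigma_\tau\cO$ is its total complex, with the vertex $K$ in cohomological degree $|K^+|-|K^-|$. Derived fibres may be computed termwise.

By \eqref{E:tau}, $\kappa(\sigma_\tau\cO)$ is the module $R$ of weight $\omega$. Lemma \ref{L:kappa} identifies the cube of the $\kappa(\cE_K)$ with that of the $\sB_K$. The signs there depend only on the direction of an edge, and are removed by rescaling the vertices. By Lemmas \ref{L:fibre} and \ref{L:chow},
\[\Phi_\mu\bigl(\cE_K\langle|K^-|-\tfrac n2\rangle\bigr)_a\simeq A_{\frac n2-\h\mu-a-|K^+|}(Y_K),\]
compatibly with the edges. This proves the first formula. The second follows from Proposition \ref{P:koszul}, since $\beta\cO\simeq\sT_\bi\cO(\lambda)\langle-\frac m2\rangle$.

The orbits $\hat N(F)\varpi^{-\nu}$ are attracting sets of a regular cocharacter, and they satisfy \eqref{E:closed} by \cite[Proposition 3.1]{MV}. So Lemma \ref{L:chow} holds for $\hat G$, with $R$ replaced by the symmetric algebra of the coweight lattice and $\alpha_j$ by $\alpha_j^\vee$. After inverting $c_G$, an invariant form identifies the weight and coweight lattices $W$-equivariantly, and sends each root to a unit times its coroot. The two cubes then become isomorphic.
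\end{proof}

Theorem \ref{T:main} follows by base change to $\Bbbk$ and by \eqref{E:dual}. Taking $p=0$ and a reduced word with negative signs gives also the groups $H^q(X(w)_\Bbbk,\cL_\lambda)$ for all $\lambda$, because $R\pi_*\cO_Z=\cO_{X(w)}$.

We next interpret the complexes by constructible sheaves. Let $\E=\Q$ if $\F=\C$, and $\E=\overline\Q_l$ if $\F$ is finite. Write $\{1\}=[1](\frac12)$. Let $\sigma_j$ and $\sigma_j^{-1}$ act on Iwahori-equivariant sheaves on either Grassmannian by convolution with the $!$- and $*$-extensions of $\E\{1\}$ from the Schubert cell of $s_j$. For $\beta=\sigma_\bk\sigma_\tau$, let $\beta\delta$ denote the result of applying $\sigma_\bk$ to the skyscraper sheaf at $[\omega]$.

\begin{cor}\label{C:local}
The cohomology of $\beta\delta$ with supports in $S_\mu$ is of Tate type, and
\[\gr^W_{2(a+\h\mu)}H^{s+2(a+\h\mu)}_{S_\mu}(\beta\delta)\simeq H^s\bigl(\Phi_\mu(\beta\cO)_a\bigr)\otimes\E .\]
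\end{cor}
\begin{proof}
The complex $\beta\delta\{-n\}$ is the direct image under $\hat\pi$ of a tensor product with one factor for each $k$. The factor is the fibre of $\E\to\E_{\hat D_k}$ if $\epsilon_k=1$, and the cofibre of the Gysin map $\E_{\hat D_k}\{-2\}\to\E$ if $\epsilon_k=-1$. The resulting cube has vertices $\E_{\hat Z_K}\{-2|K^-|\}$.

Since $\hat Z_K$ is smooth and $Y_K$ is paved, the cohomology of this vertex with supports in $Y_K$ is even. In degree $2b$ it equals $A_{n-b-|K^+|}(Y_K)\otimes\E(-b)$. We obtain a spectral sequence
\begin{equation}\label{E:ss}
E_2^{s,2b}=H^s\bigl(C_{n-b}(\bk,\mu)\otimes\E\bigr)(-b)\Longrightarrow H^{s+2b}_{S_\mu}(\beta\delta\{-n\}).
\end{equation}
Its rows have distinct weights, so it degenerates. Apply Theorem \ref{T:general} with $b=\frac n2+a+\h\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:anti}]
Put $x=wt_\lambda$. By the minimality of $w$, every positive root $\alpha$ with $w\alpha<0$ satisfies $\langle\lambda,\alpha^\vee\rangle\le-1$. So the alcove $x^{-1}\fa=-\lambda+w^{-1}\fa$ lies in the dominant chamber, and $x$ is minimal in $xW$. Counting separating walls gives $\ell(x)=-2\h\lambda-\ell(w)$. Hence $\theta_{-\lambda}=\sigma_{x^{-1}}\sigma_w$, that is, $\sigma_w\theta_\lambda=\sigma_{x^{-1}}^{-1}$.

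We may therefore take for $\bk$ a reduced word for $x$ with all signs negative. The integer $d$ of Theorem \ref{T:main} is then $-\h(\lambda+\mu)$. The complexes $C_r(\bk,\mu)$ lie in degrees $\le0$, which gives the vanishing in (b).

Now use the Grassmannian of $\hat G$. The complement of the boundary in $\hat Z$ is the orbit $I\varpi^{-w\lambda}\simeq\mathbb A^n$. So $H^0(C_r(\bk,\mu)\otimes\Bbbk)=A_r(Y)\otimes\Bbbk$, which completes (b). By Poincar\'e duality on $\mathbb A^n$, the abutment of \eqref{E:ss} in degree $k$ is the dual of $H_c^{2n-k}(Y)(n)$. Setting $s=q-p$ and $b=n-d+p$ gives (a).

For (c), note that $Y$ is defined over $\Z$. Its compactly supported Betti numbers modulo $l$ are the same over $\C$ as in all large characteristics. By Dirichlet's theorem we may thus replace $\C$ by a prime field $\F$ whose order is a primitive root modulo $l$. Consider \eqref{E:ss} with coefficients $\F_l$. Frobenius acts on the row $2b$ by $|\F|^b$. By Theorem \ref{T:general}, the nonzero rows correspond to $0\le p\le\ell(w)$. As $\ell(w)<l-1$, these scalars are distinct, and the spectral sequence degenerates.
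\end{proof}

\begin{rem}\label{R:ex}
If $v\lambda=\lambda$ then $\sT_v\cO(\lambda)\simeq\cO(\lambda)\langle\ell(v)\rangle$. So replacing a minimal $w$ by $wv$ only raises $p$ and $q$ by $\ell(v)$.

Higher cohomology occurs even for regular $\lambda$. Take $G=\mathrm{SL}_3$, $\lambda=-\rho$, $\mu=0$ and the longest element $w=w_0$. Then $d=2$ and $Y=\mathbb G_m$. The nonzero groups have $(p,q)=(1,1)$ and $(2,1)$, in agreement with $\widetilde{T^\vee_{w_0}}(e^{-\rho})=e^\rho-y-y^2$.
\end{rem}

\subsection{Iwahori--Whittaker functions}
Let $\F$ be finite, and put $\Fl=\hat G(F)/I$. For $x=t_\nu w$ write $\dot x=\varpi^{-\nu}w$, so that $I\dot xI/I$ has dimension $\ell(x)$. The group $\BB$ acts on complexes on $\Fl$: the element $\sigma_x$ acts by right convolution with the extension by zero of $\E\{\ell(x)\}$ from the cell of $x^{-1}$.

Let $I_+$ be the pro-unipotent radical of $I$. Let $\phi_0$ be the sum of the constant terms of the simple root coordinates. It is a character of $\hat N(F)$ and also of $I_+$. We use the following case of Koszul duality.

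\begin{thm}[{\cite[Theorems 5.2.1 and 5.5.1]{BY}}]\label{T:BY}
There is a triangulated equivalence $\Psi$ from mixed complexes on the neutral component of the Grassmannian $\Gr$ of $\cG$, equivariant under the unipotent radical of the Borel subgroup, to mixed $(I_+,\psi\circ\phi_0)$-equivariant complexes on the neutral component of $\Fl$. It matches the standard objects, commutes with the convolution functors $\sigma_j$ for $j\in\hat\Sigma$, and satisfies $\Psi(\cF(\frac12))\simeq\Psi(\cF)\{-1\}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:whit}]
For $x\in\hat W$ put $S^-_x=\hat N^-(F)\dot xI/I$ and $E_x=R\Gamma_c(S_x^-,-)$. Let $g=t_{\lambda-\rho}u$ and $z=t_{\mu-\rho}w$. Translation by $\varpi^\rho$ identifies $V$ with $\hat N(F)\dot gI/I\cap S_z^-$, and $\phi$ with $\phi_0$. Condition \eqref{E:rel} says that $g\fa$ lies in the antidominant chamber. Hence $I\dot gI/I=\hat N(O)\dot gI/I$, and the stabilizer of $\dot gI$ in $\hat N(F)$ lies in $\hat N(O)$. Let $\cF_g$ be the extension by zero of $\cL_\psi$ from this cell.

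\emph{Step 1.} We show that $R\Gamma_c(V,\cL_\psi)\simeq E_z(\cF_g)$, by a geometric form of an argument of Rodier \cite{Rod}. Consider the projection $V\to\hat N(F)/\hat N(O)$. Its fibre over the class of $\mathsf n$ has cohomology $R\Gamma_c(\mathsf n^{-1}S_z^-,\cF_g)$. Write $\mathsf n=bvk$ with $b\in\hat B^-(F)$, $v\in W$ and $k\in I_+$.

If $v\neq1$, choose a simple root subgroup $H\subset\hat N$ with $vHv^{-1}\subset\hat N^-$. Then $k^{-1}Hk\subset I_+$ preserves $\mathsf n^{-1}S_z^-$, and $\phi_0$ maps it isomorphically to $\mathbb G_a$. So the cohomology of the fibre vanishes. If $v=1$, then $\mathsf n\in\hat B^-(F)\hat N(O)$, and hence $\mathsf n\in\hat N(O)$. Only the fibre over the identity contributes, as claimed.

\emph{Step 2.} We express this complex through the braid group. Suppose $xs_j\fa$ lies on the positive side of the wall separating it from $x\fa$. Then $S_x^-\sqcup S^-_{xs_j}$ is a $\PP^1$-bundle with section $S_x^-$, so $E_{xs_j}\simeq E_x\circ\sigma_j\{-1\}$. Also $E_{x\tau}\simeq E_x\circ\sigma_\tau$ if $\ell(\tau)=0$. By Lemma \ref{L:braid}(b),
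\[E_x\simeq E_1\circ J_x\{-\deg J_x\}\qquad\text{for all }x\in\hat W .\]

Let $\cF_{w_0}$ be defined like $\cF_g$, and put $\delta'=\sigma_{w_0}^{-1}\cF_{w_0}\{\ell(w_0)\}$. The support of $\cF_{w_0}$ lies in $\hat G/\hat B$. It meets $S^-_{t_\nu w_0}$ only for $\nu=0$, and then in one point. Hence
\begin{equation}\label{E:delta}E_1(\delta')\simeq\E,\qquad E_1(\theta_\nu\delta')=0\ \text{ for }\nu\ne0 .\end{equation}

Since $\ell(g)=\ell(w_0)+\ell(w_0g)$, we have $\cF_g\simeq\sigma_{g^{-1}}\delta'\{-\ell(g)\}$. Since $\rho-\lambda$ is dominant, $\sigma_{g^{-1}}=\sigma_{u^{-1}}\theta_{\rho-\lambda}$. Let $\bi$ be the word defining $Z$, of length $m=\ell(w)+\ell(u)$, with its first $\ell(w)$ signs positive and the others negative. We obtain
\begin{equation}\label{E:beta}
R\Gamma_c(V,\cL_\psi)\simeq E_1(\beta\delta')\{-\deg\beta\},\qquad
\beta=J_z\sigma_{g^{-1}}=\theta_{\mu-\rho}\,\sigma_{-\bi}\,\theta_{\rho-\lambda}.
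\end{equation}
Here $\deg\beta=2h-m$. As $\mu-\lambda\in\Lambda_0$, the braid $\beta$ is a word in the $\sigma_j^{\pm1}$.

\emph{Step 3.} We apply Koszul duality. Let $\delta$ be the skyscraper sheaf at $[0]\in\Gr$. It is the smallest standard object, so $\Psi(\delta)$ is a shift and twist of $\cF_{w_0}$. Since $\sigma_i\delta\simeq\delta\{-1\}$ for $i\in\Sigma$, the same is true of $\delta'$. Composing $\Psi$ with a shift and a twist, we may assume $\Psi(\delta)=\delta'$.

Any finite set of objects $\theta_\nu\delta$, $\nu\in\Lambda_0$, is an exceptional collection over $\overline\F$ in a suitable order. Indeed, a very dominant $\theta_\eta$ carries them to shifts and twists of standard sheaves on distinct cells. The proof of Lemma \ref{L:bundle} applies with $\Xi_j$ replaced by convolution with the constant sheaf on the Schubert curve of $s_j$. It shows that $\beta\delta$ lies in the triangulated category generated by the twists of the $\theta_\nu\delta$. Hence $\beta\delta$ is a finite iterated extension of objects $M_\nu\otimes\theta_\nu\delta$, at most one for each $\nu$, where $M_\nu$ is a complex of Frobenius modules.

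By Corollary \ref{C:local}, $H^*_{S_0}(\theta_\nu\delta)$ is $\E$ for $\nu=0$ and zero otherwise. So $H^*(M_0)=H^*_{S_0}(\beta\delta)$. The complex $M_0$ is the direct sum of the shifted generalized eigenspaces of its cohomology. By the corollary again, it is a direct sum over $(s,a)$ of iterated self-extensions of $\E[-s-2a](-a)$, of lengths
\[m_{s,a}=\dim H^s\bigl(\Phi_0(\beta\cO)_a\bigr)\otimes\Q .\]
The functor $\Psi$ turns $[-s-2a](-a)$ into $[-s](a)$. By \eqref{E:delta}, the functor $E_1\circ\Psi$ kills the pieces with $\nu\ne0$. So $\gr^W_{-2a}H^s(E_1(\beta\delta'))$ has dimension $m_{s,a}$. By \eqref{E:beta},
\[\dim\gr^W_{2h-m-2a}H_c^{2h-m+s}(V,\cL_\psi)=m_{s,a}.\]

Take $a=p-\frac m2$ and $s=m-p-q$. The left side becomes that of the theorem. By Proposition \ref{P:koszul}, Serre duality and \eqref{E:dual},
\[m_{s,a}=\dim H^{m-q}(Z_\Q,\Omega^p_{-\bi}\otimes\cL_{\rho-\lambda})_{\rho-\mu}
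=\dim H^q(Z_\Q,\Theta^p_\bi\otimes\cL_\lambda)_\mu .\qedhere\]
\end{proof}

\begin{thebibliography}{BBBG}
\bibitem[AR]{AR} P.~Achar and L.~Rider, \emph{The affine Grassmannian and the Springer resolution in positive characteristic}, Compos. Math. 152 (2016).
\bibitem[AB]{AB} S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).
\bibitem[ABG]{ABG} S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg, \emph{Quantum groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math. Soc. 17 (2004).
\bibitem[Bez]{Bez} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves}, Invent. Math. 166 (2006).
\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
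\bibitem[BY]{BY} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory 17 (2013).
\bibitem[BC]{BC} M.~Brion and J.~Carrell, \emph{The equivariant cohomology ring of regular varieties}, Michigan Math. J. 52 (2004).
\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[Bro]{Bro} A.~Broer, \emph{A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles}, J. Reine Angew. Math. 493 (1997).
\bibitem[BBBG]{BBBG} B.~Brubaker, V.~Buciumas, D.~Bump and H.~Gustafsson, \emph{Colored vertex models and Iwahori Whittaker functions}, arXiv:1906.04140.
\bibitem[BBL]{BBL} B.~Brubaker, D.~Bump and A.~Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015).
\bibitem[Dod]{Dodd} C.~Dodd, \emph{Equivariant coherent sheaves, Soergel bimodules, and categorification of affine Hecke algebras}, arXiv:1108.4028.
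\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).
\bibitem[Ion]{Ion} B.~Ion, \emph{Nonsymmetric Macdonald polynomials and matrix coefficients for unramified principal series}, Adv. Math. 201 (2006).
\bibitem[MR]{MR} C.~Mautner and S.~Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).
\bibitem[MS]{MS} L.~C.~Mihalcea and C.~Su, \emph{Whittaker functions from motivic Chern classes}, with an appendix joint with D.~Anderson, arXiv:1910.14065.
\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).
\bibitem[NP]{NP} B.~C.~Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. 10 (2001).
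\bibitem[Ram]{Ram} A.~Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. 2 (2006).
\bibitem[Rod]{Rod} F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in Lecture Notes in Math. 466, Springer, 1975.
\end{thebibliography}

\end{document}
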